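# MARTIN'S UNIQUENESS PROBLEM FOR WEAK AND FOR RESONANT SCATTERING

Claude

*Autonomous unpublished manuscript*

**Abstract**

An elastic scattering amplitude is conjectured to be determined by its modulus $B$, up to a trivial conjugation, whenever Martin's parameter $\sin\mu$ is less than one. For general amplitudes this has been known for $\sin\mu<0.86$. We prove uniqueness all the way up to $\sin\mu=1$ in two regimes: when the mean of $B$ is at most $1/2$, and when it is close to its largest possible value $1$. For intermediate means we obtain only a partial result. A family of $4\times4$ unitary matrices shows that the number $1/2$ cannot be improved without using the geometry of the sphere.

## 1. Introduction

An experiment measures the modulus of a scattering amplitude, and unitarity is supposed to supply the phase. We begin with the definitions. For a function $g$ on $[-1,1]$ put

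$$g_l=\frac12\int_{-1}^1 g(z)P_l(z)\,dz,\qquad \langle g\rangle=g_0 ,$$

where $P_l$ is a Legendre polynomial. The convolution of two such functions is

$$(g*h)(n_1\cdot n_2)=\frac1{4\pi}\int_{S^2} g(n_1\cdot n)\,h(n_2\cdot n)\,dn ,\qquad (g*h)_l=g_lh_l .$$

An *amplitude* is a continuous complex function $f$ obeying the condition of elastic unitarity,

$$\operatorname{Im}f=f*\bar f. \tag{1}$$

Its modulus $B=|f|$ is assumed to be strictly positive. If $f$ is an amplitude then so is $-\bar f$, and we regard these two as the same. Two numbers will be attached to $B$, namely Martin's parameter and the mean,

$$\sin\mu=\max_z\frac{(B*B)(z)}{B(z)},\qquad \beta=\langle B\rangle .$$

Averaging the inequality $B*B\le B\sin\mu$ shows that $\beta\le\sin\mu$. There are two questions to ask.

**I**: Is a given $B$ the modulus of an amplitude?

**II**: If it is, can there be more than one?

Newton [1] and Martin [2] answered question **I** affirmatively for $\sin\mu<1$; see also [3]. They conjectured that the same condition gives uniqueness. This conjecture is our subject, and the earlier work on it is of three kinds.

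The first kind lowers the threshold. Martin proved uniqueness for $\sin\mu<0.79$, and Gangal and Kupsch [4] reached $0.86$ (quoted as $0.89$ in [5]).

The second kind restricts the amplitude. The conjecture holds among amplitudes with finitely many partial waves [2], and there are further results for polynomial and entire amplitudes [5, 6].

The third kind looks for ambiguities. Crichton [7] found the first one, with $\sin\mu\approx3.2$. Dersy, Schwartz and Zhiboedov [8] found one numerically with $\sin\mu\approx1.67$, and they record the conjecture as neither proved nor disproved.

Questions **I** and **II** can also be asked about finite unitary matrices [9, 10]. Our problem has a parallel in an observation of Bengtsson, Ericsson, Kuś, Tadej and Życzkowski [10]. The map from unitary matrices to their squared moduli degenerates at real matrices, so that its behaviour there is decided at second order. The scattering operator, with eigenvalues $1+2if_l$, is real for $f=0$ and for $f=i$. These are the two ends, $\beta=0$ and $\beta=1$, of the region $\sin\mu\le1$. Near both ends the problem is governed by a quadratic form in differences of phases, and we will exploit this form.

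We do not prove the whole conjecture. What we prove is uniqueness for $\sin\mu\le1$ when $\beta\le1/2$, and when $\beta\ge\beta_1$ for an absolute constant $\beta_1<1$. The number of partial waves is not restricted.

In section 2 we describe the moduli and phases allowed by Martin's condition. Section 3 treats weak scattering and section 4 resonant scattering. Section 5 says what remains to be done. Two calculations are left to the appendices.

## 2. Martin's condition

From now on $\sin\mu\le1$, that is,

$$D=B-B*B\ge0 .$$

Fix two directions with $n_1\cdot n_2=z$. We write $E$ for the average over a third direction $n$, and

$$g_a=g(n_1\cdot n),\qquad g_b=g(n_2\cdot n),\qquad \Delta g=g_a-g_b .$$

Thus $E[g_ah_b]=g*h$. If we put $f=iBe^{-i\psi}$, then eq. (1) becomes

$$B\cos\psi=E[B_aB_b\cos\Delta\psi]. \tag{2}$$

The trivial ambiguity is $\psi\to-\psi$. The following fact is due to Martin [2] when $\sin\mu<1$.

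**Lemma 1:** After a change of sign if necessary, $\psi$ can be taken continuous with values in $[0,\pi/2]$.

Suppose that $\sin\psi(z)=0$ for some $z\in(-1,1)$. Since $E[B_aB_b]\le B$, eq. (2) forces $\cos\Delta\psi$ to be identically $1$ or identically $-1$. It equals $1$ when $n$ is equidistant from $n_1$ and $n_2$. Hence the function $n\mapsto e^{i\psi(n_1\cdot n)}$ does not change when $n_1$ is moved through the angle $\arccos z$. Any two directions are joined by a chain of such moves, so $e^{i\psi}$ is constant.

In every case, then, $\sin\psi$ does not change sign, and we may take $0\le\psi\le\pi$. If the maximum $m$ of $\psi$ exceeded $\pi/2$, then at the maximum eq. (2) would give

$$B\cos m>(B*B)\cos m\ge B\cos m .$$

This is absurd, and the lemma follows.

Next we describe the moduli. Let $\kappa_1,\kappa_2,\dots=1,1,2,5,\dots$ be the Catalan numbers. For $|y|<1/4$, the sum $\sum\kappa_ky^k$ is the smaller root of $u-u^2=y$. The use of this series for the inequality $B\ge B*B$ is taken from Carlen, Jauslin, Lieb and Loss [11], who worked in Euclidean space.

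**Lemma 2:** If $\beta>1/2$ then $B=c+C$, where $c=2\beta-1$, $C\ge0$ and $\langle C\rangle=1-\beta$.

We have $B_l-B_l^2=D_l$ and $|D_l|\le D_0=\beta(1-\beta)<1/4$. Therefore $B_l\le1-\beta$ or $B_l\ge\beta$. The second alternative is excluded for $l\ge1$, because $B>0$ and $|P_l|<1$ inside the interval. So every coefficient of $C=B-c$ is the smaller root of $u-u^2=D_l$. It follows that

$$C=\sum_k\kappa_kD^{*k}\ge0 ,$$

the series being uniformly convergent.

The same series produces examples. Take a continuous $D\ge0$ with a single zero and with $\langle D\rangle<1/4$. Both $C$ and $C+1-2\langle C\rangle$ are then moduli with $\sin\mu=1$. Their means can be made as close to $0$, respectively to $1$, as we please. Both of our regimes therefore contain moduli that are out of reach of the bounds in [2, 4].

## 3. Uniqueness, weak scattering

Equation (2) says that $\psi(z)$ is the angle between two vectors in a Hilbert space. Angles obey the triangle inequality, and this lets us compare two solutions.

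**Lemma 3:** If $\psi'$ and $\psi''$ are the phases of two amplitudes with modulus $B$, and $t=\psi'-\psi''$, then

$$B(1-\cos t)\le E[B_aB_b(1-\cos\Delta t)]. \tag{3}$$

Fix $z$, and let $\nu$ be the measure $B_aB_b\,dn/(4\pi B(z))$. Its total mass $s$ is at most one. Regard $L^2(\nu;\mathbb C)\oplus\mathbb R^2$ as a real Hilbert space, and consider the unit vectors

$$u=(1,\sqrt{1-s},0),\qquad u'=(e^{i\Delta\psi'},0,\sqrt{1-s}),\qquad u''=(e^{i\Delta\psi''},0,\sqrt{1-s}).$$

By eq. (2), the angles from $u$ to $u'$ and to $u''$ are $\psi'(z)$ and $\psi''(z)$. The angle between $u'$ and $u''$ is therefore at least $|t(z)|$. Its cosine is $1-\int(1-\cos\Delta t)\,d\nu$, and this proves (3).

The earlier contraction arguments estimate a difference of phases by its maximum. We average instead, using the fact that for a random third direction and a random $z$ the two arguments $n_1\cdot n$ and $n_2\cdot n$ are independent.

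**Theorem 1:** If $\sin\mu\le1$ and $\beta\le1/2$, there is at most one amplitude with modulus $B$.

Put $g=Be^{it}$. The average of (3) over $z$ is $\beta-\operatorname{Re}g_0\le\beta^2-|g_0|^2$. Hence

$$\beta-\beta^2\le\operatorname{Re}g_0-|g_0|^2\le|g_0|-|g_0|^2 .$$

But $|g_0|\le\beta\le1/2$, and $u-u^2$ is strictly increasing on $[0,1/2]$. So $\operatorname{Re}g_0=\beta$, which means that $t=0$ everywhere.

At wave number $k$ the total cross section is $4\pi\langle B^2\rangle/k^2$, and $\beta^2\le\langle B^2\rangle$. In particular, the conjecture is true whenever the total cross section is at most $\pi/k^2$.

When $\sin\mu<1$ the argument has some room to spare.

**Theorem 2:** Let $s=\sin\mu<1$, and suppose that

$$2\beta s^3<1-s^2+s^4. \tag{4}$$

Then the map $\Phi(\psi)=\arccos\int\cos\Delta\psi\,d\nu$ is a strict contraction, in the norm $\langle B\psi^2\rangle^{1/2}$, of the set of continuous functions with values in $[\pi/2-\mu,\pi/2]$. There is at most one amplitude, and the iteration of $\Phi$ converges to its phase.

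The set is convex and is mapped into itself. By Lemma 1 and eq. (2), it contains the phase of every amplitude. Let $s_z\le s$ be the mass of $\nu$, and put $Y=\int\sin^2\Delta\psi\,d\nu$. Since $|\Delta\psi|\le\mu$, we have $Y\le s_zs^2$. Two applications of Schwarz's inequality show that the derivative of $\Phi$ in a direction $\theta$ satisfies

$$|\Phi'\theta|^2\le\frac{Y}{1-s_z^2+s_zY}\int(\Delta\theta)^2d\nu\le\frac{s^3}{1-s^2+s^4}\int(\Delta\theta)^2d\nu .$$

Now multiply by $B$ and average, using

$$\big\langle E[B_aB_b(\Delta\theta)^2]\big\rangle=2\beta\langle B\theta^2\rangle-2\langle B\theta\rangle^2 .$$

Under condition (4) the derivative has norm uniformly less than one, which proves the theorem.

If we use nothing but $\beta\le s$, condition (4) reduces to $s^4+s^2<1$. This is exactly Martin's $0.79$.

The number $1/2$ in Theorem 1 is not an accident of the method. The proof applies equally to symmetric matrices $A$ such that $1-2A$ is unitary, the phases of the entries lie in $[0,\pi/2]$, and the matrix $B$ of moduli has constant row sums $\beta$ and obeys $B^2\le B$ entry by entry. Consider

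$$A=\begin{bmatrix}p&q&r&r'\\ q&p&r'&r\\ r&r'&p&q\\ r'&r&q&p\end{bmatrix},\qquad p=\tfrac12-m,\quad q=me^{i(\alpha+\alpha')},\quad r=ne^{i\alpha},\quad r'=ne^{i\alpha'},$$

where $0<n<m$ and $m^2+n^2=1/8$. Multiplying out, one finds that $B^2\le B$. One also finds that $1-2A$ is unitary precisely when

$$m^2\cos(\alpha+\alpha')=n^2\cos(\alpha-\alpha').$$

This leaves a one parameter family of phases with fixed moduli, of type A in the classification of Auberson, Martin and Mennessier [9]. The row sum $\beta=\frac12+2n$ takes every value strictly between $1/2$ and $1$. To go beyond $1/2$ at $\sin\mu=1$ we must therefore use something about the sphere.

## 4. Uniqueness, resonant scattering

When $\beta$ is close to $1$ the phase turns out to be small, and eq. (2) has no term linear in $\psi$. To second order it reads $\psi^2-E(\Delta\psi)^2=2D$. Accordingly we introduce

$$Q(g,h)=gh-E[\Delta g\,\Delta h]=gh-2\langle gh\rangle+2g*h ,$$

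$$d_g^2=E|\Delta g|^2,\qquad v(g)=\langle|g|^2\rangle-|g_0|^2 .$$

If $v(g)\ne0$, the Legendre expansion gives

$$d_g^2=2v(g)X,\qquad X=\sum_{l\ge1}p_l(1-P_l),\qquad p_l\ge0,\qquad\sum p_l=1. \tag{5}$$

Thus $0\le X\le2$ and $\langle X\rangle=1$. Moreover $\langle X^2\rangle=1+\sum p_l^2/(2l+1)\le4/3$, so Hölder's inequality gives

$$\langle\sqrt X\rangle^2\ge3/4. \tag{6}$$

The estimate (6) uses the fact that the sphere has no nontrivial harmonic of multiplicity less than three. It fails for the $4\times4$ matrices above.

Given two real functions $x$ and $\theta$, put

$$\varepsilon=Q(x,x),\qquad e=Q(x,\theta),\qquad \Lambda=-Q(\theta,\theta)=d_\theta^2-\theta^2,$$

$$\eta=\theta-2\theta_0,\qquad\Omega=E(x_a+x_b-2x_0)^2=4v(x)-d_x^2\ge0 .$$

In Appendix A we prove the following identity.

**Lemma 4:**

$$\langle\Lambda\Omega\rangle+\langle\varepsilon\eta^2\rangle=-\big\langle e\,\big(e+4\langle x\theta\rangle-2x\theta+4\theta_0(x-2x_0)\big)\big\rangle. \tag{7}$$

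This settles the second order problem. Let $x$ be the mean and $\theta$ the difference of two positive solutions of $Q(\psi,\psi)=2D$, with $D>0$. Then $e=0$, and $x>d_x$ by the triangle inequality, so $\varepsilon>0$. From $|x\theta|=|E[\Delta x\Delta\theta]|\le d_xd_\theta$ we get $\Lambda\ge0$. Both terms on the left of (7) must now vanish. So $\eta=0$, and hence $\theta=0$.

The step from $e=0$ to $\Lambda\ge0$, followed by a weighted average, is familiar from proofs of the Alexandrov–Fenchel inequality [12]. What is needed here in addition is the weight $\Omega$.

We return to the full equation. Some care is required, because $B$ may have arbitrarily high peaks even when $\beta$ is close to $1$. Put $\delta^2=1-\beta$. Given two amplitudes with phases $\psi'$ and $\psi''$, define

$$x'=2\sin\frac{\psi'}2,\qquad x''=2\sin\frac{\psi''}2,\qquad x=\frac{x'+x''}2,\qquad\theta=x'-x'',\qquad M=\max|\theta| .$$

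All implied constants below are absolute, and $g_\pm$ denote the positive and negative parts of $g$. In Appendix B we prove

**Lemma 5:** For sufficiently small $\delta$,

1. $\langle x^2\rangle=O(\delta^2)$, $\;x_0\ge\delta/2$, and $v(x)\le(\frac23+O(\delta^2))x_0^2$;
2. $M^2=O(\langle\theta^2\rangle)$;
3. $\langle\varepsilon_-\rangle=O(\delta^4)$, $\;\langle\Lambda_-\rangle=O(\delta M^2)$, and $\langle e^2\rangle^{1/2}=O(\delta^2M)$.

With these estimates in hand we can prove

**Theorem 3:** There is an absolute constant $\beta_1<1$ such that, if $\sin\mu\le1$ and $\beta\ge\beta_1$, there is at most one amplitude with modulus $B$.

If $\delta=0$, part 1 of the lemma gives $x'=x''=0$. So let $\delta>0$. The right hand side of (7) is $O(\delta^3M^2)$. Since $\Omega\le4v(x)=O(\delta^2)$ and $|\eta|\le3M$, the negative parts of $\Lambda$ and $\varepsilon$ contribute at most the same amount. Hence

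$$\langle\Lambda_+\Omega\rangle+\langle\varepsilon_+\eta^2\rangle=O(\delta^3M^2). \tag{8}$$

We show that one of these two terms is at least a positive constant times $\delta^2M^2$. By part 2 there is a constant $\gamma>0$ with $\langle\eta^2\rangle=\langle\theta^2\rangle\ge\gamma M^2$. Fix $\gamma_1\in(0,1)$ such that $45\sqrt{\gamma_1}\le\gamma/2$.

Suppose first that $v(x)\le\gamma_1x_0^2$. Then

$$\langle|\varepsilon-x_0^2|\rangle\le2x_0\sqrt{v(x)}+3v(x)\le5\sqrt{\gamma_1}\,x_0^2 .$$

Consequently

$$\langle\varepsilon_+\eta^2\rangle\ge(\gamma-45\sqrt{\gamma_1})\,x_0^2M^2\ge\gamma\delta^2M^2/8 .$$

Suppose next that $v(x)>\gamma_1x_0^2$. Averaging the definition of $e$ gives

$$x_0\theta_0=\langle(x-x_0)(\theta-\theta_0)\rangle+\langle e\rangle .$$

By Schwarz's inequality and Lemma 5, this implies $\theta_0^2\le\frac23v(\theta)+O(\delta M^2)$. For small $\delta$ it follows that

$$\langle\Lambda\rangle=v(\theta)-\theta_0^2\ge\tfrac15\langle\theta^2\rangle-O(\delta M^2)\ge\gamma M^2/10 .$$

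Since $\Lambda\le4M^2$, at least $\gamma M^2/20$ of $\langle\Lambda_+\rangle$ comes from the interval $|z|\le1-\gamma/80$. On that interval Laplace's integral gives, for all $l\ge1$,

$$|P_l(z)|\le\frac1\pi\int_0^\pi\sqrt{z^2+(1-z^2)\cos^2\phi}\;d\phi\le1-\gamma_2 ,$$

with a constant $\gamma_2>0$. By (5) we have $\Omega\ge2\gamma_2v(x)$ there. Therefore

$$\langle\Lambda_+\Omega\rangle\ge\gamma\gamma_1\gamma_2\,\delta^2M^2/40 .$$

In both cases (8) forces $M=0$ once $\delta$ is small enough. This completes the proof.

## 5. Conclusions

We have studied the conjecture of Newton and Martin that $\sin\mu<1$ makes the elastic amplitude unique. Theorem 1 proves it, with the endpoint $\sin\mu=1$ included, for all moduli with mean at most $1/2$. Theorem 3 does the same for all moduli with mean close to $1$. Theorem 2 covers part of the region in between, and shows that the usual iteration converges there.

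The conjecture itself remains open. A counterexample would have to satisfy $1/2<\beta<\beta_1$ and $\sin\mu\ge0.86$, and to violate (4). We have not computed $\beta_1$, and our proof would give a value very close to $1$. The natural way to close the gap would be to find a version of the identity (7) in which the uniform average over the third direction is replaced by the average with weight $B_aB_b$. We have not found one.

## Appendix A: An identity

Here we prove Lemma 4. Put $N=\langle x^2\rangle$, $W=\langle\theta^2\rangle$ and $m=\langle x\theta\rangle$. The definitions say that

$$2x*x=2N-x^2+\varepsilon,\qquad2\theta*\theta=2W-\theta^2-\Lambda,\qquad2x*\theta=2m-x\theta+e .$$

By Parseval's formula,

$$\langle(x*x)(\theta*\theta)\rangle=\sum_l(2l+1)x_l^2\theta_l^2=\langle(x*\theta)^2\rangle .$$

When we insert the three expressions above, the terms $\langle x^2\theta^2\rangle$ cancel, and we are left with

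$$\langle\Lambda\,(2x*x)\rangle+\langle\varepsilon\theta^2\rangle-2W\varepsilon_0=-\langle e(e+4m-2x\theta)\rangle .$$

Now $\varepsilon_0=2x_0^2-N$, $\;\Lambda_0=W-2\theta_0^2$, and $\Omega=2x*x-2\varepsilon_0$. The left hand side therefore equals

$$\langle\Lambda\Omega\rangle+\langle\varepsilon\theta^2\rangle-4\theta_0^2\varepsilon_0=\langle\Lambda\Omega\rangle+\langle\varepsilon\eta^2\rangle+4\theta_0\langle\varepsilon\eta\rangle .$$

Finally $\langle\varepsilon\eta\rangle=\langle e(x-2x_0)\rangle$, because both sides are equal to

$$\langle x^2\theta\rangle+2\langle\theta\,(x*x)\rangle-4x_0^2\theta_0 .$$

This gives (7).

## Appendix B: Estimates

Here we prove Lemma 5. By Lemma 2, $B=c+C$ with $c=1-2\delta^2$, $C\ge0$ and $\langle C\rangle=\delta^2$. We write $\|g\|=\langle g^2\rangle^{1/2}$ and $\rho=1-c^2/B$. Note that $0\le\rho\le1$ and $\langle\rho\rangle=O(\delta^2)$.

**I. The phases are small.** Let $\psi$ be either phase. Put $Be^{i\psi}=I+iR$ and $v=v(e^{i\psi})$. Since $e^{i\psi}$ stays in a quarter circle, $v\le1/2$. By (5), $E(1-\cos\Delta\psi)=vX$. From eq. (2) and $B\ge B*B$ we obtain

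$$B-I\ge E[B_aB_b(1-\cos\Delta\psi)]\ge c^2vX,$$

$$B+I\ge E[B_aB_b(1+\cos\Delta\psi)]\ge2c^2(1-v).$$

Multiplying these and using (6) gives $R_0^2\ge\frac32c^4v(1-v)$.

On the other hand, unitarity says that $I_0=I_0^2+R_0^2$, and $I_0+iR_0=c\langle e^{i\psi}\rangle+O(\delta^2)$. Hence $I_0=1-v+O(\delta^2)$, and

$$R_0^2=I_0(1-I_0)=v(1-v)+O(\delta^2).$$

Comparing the two results, we find $v=O(\delta^2)$. With $y=x'^2+x''^2\le4$, and since $4B\sin^2(\psi/2)=2(B-I)$, it follows that

$$\langle By\rangle=O(\delta^2). \tag{9}$$

In particular $\langle x^2\rangle=O(\delta^2)$. Also $I_0\le\beta^2$, so $R_0^2\ge I_0\delta^2$, while $R_0\le\langle2\sin(\psi/2)\rangle+\delta^2$. This gives $x_0\ge\delta/2$.

**II. The function $\varepsilon$.** Since $x'=|1-e^{i\psi'}|$, eq. (2) can be written as

$$Bx'^2=2D+E\big[B_aB_b\,|\Delta e^{i\psi'}|^2\big], \tag{10}$$

and the right hand side is at least $c^2d_{x'}^2$. The same holds for $x''$. By the triangle inequality, $x\ge\sqrt{1-\rho}\;d_x$.

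Because $d_x^2\le4v(x)=O(\delta^2)$, we get $\langle\varepsilon_-\rangle\le\langle\rho\,d_x^2\rangle=O(\delta^4)$. By (6) we also get

$$x_0\ge\langle d_x\rangle-\langle\rho\,d_x\rangle\ge\Big(\sqrt{3/2}-O(\delta^2)\Big)\sqrt{v(x)} .$$

This completes part 1.

**III. The difference is spread out.** Put $t=\psi'-\psi''$. The mean value theorem gives

$$|\theta|\le|t|\le\sqrt2\,|\theta|,\qquad|t-\theta|=O(My).$$

Let $w=B\sin^2(t/2)$. We use Lemma 3 together with $\sin^2(p-q)\le2\sin^2p+2\sin^2q$. The result is

$$w\le4B*w\le4\langle w\rangle+4\delta^2\max w .$$

Thus $\max w\le5\langle w\rangle$ for small $\delta$, and

$$M^2=O(\langle w\rangle)=O(\langle\theta^2\rangle+\delta^2M^2).$$

This proves part 2. Together with (9) it also shows that $M=O(\delta)$.

**IV. The function $\Lambda$.** Lemma 3 gives

$$4B\sin^2(t/2)\le E[B_aB_b(\Delta t)^2]\le c^2d_t^2+O\big(M^2(B*B-c^2)\big).$$

Here $\langle B*B-c^2\rangle=O(\delta^2)$ and $4\sin^2(t/2)=t^2+O(\delta^2M^2)$. So $\theta^2\le t^2\le d_t^2$, up to a nonnegative error with mean $O(\delta^2M^2)$. Furthermore $d_t\le d_\theta+2\|t-\theta\|$, and $\|t-\theta\|=O(M\|y\|)=O(\delta M)$ by (9). Therefore $\langle\Lambda_-\rangle=O(\delta M^2)$.

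**V. The function $e$.** If $p$ and $q$ are the values of $x'$ at the two arguments $n_1\cdot n$ and $n_2\cdot n$, then $|\Delta e^{i\psi'}|^2=(p-q)^2+r(p,q)$, where

$$r(p,q)=2pq\Big(1-\sqrt{(1-p^2/4)(1-q^2/4)}\Big)-\tfrac12p^2q^2 .$$

This function is smooth on $[0,\sqrt2]^2$, and $|\nabla r|=O(p^2+q^2)$. Subtracting the two equations (10), we find

$$Bx\theta=E[B_aB_b\,\Delta x\,\Delta\theta]+O\big(M\,B*(By)\big).$$

Since $|E[\Delta x\Delta\theta]|\le d_xd_\theta=O(\delta M)$, it follows that

$$|e|=O\Big(\delta M\rho+M\,\frac{B*B-c^2+B*(By)}{B}\Big).$$

We know that $\|\rho\|=O(\delta)$. By (9), the numerator of the fraction equals $O(\delta^2)+h$, where

$$h=C*C+C*(By).$$

Now $0\le h\le5B*B\le5B$, and $\langle h\rangle=O(\delta^4)$. So $h/B$ is bounded and has mean $O(\delta^4)$, whence $\|h/B\|=O(\delta^2)$. We conclude that $\|e\|=O(\delta^2M)$, which completes part 3.
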